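\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{informal}{Theorem (Informal)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\caA}{\mathcal{A}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\row}{\mathsf{R}}
\newcommand{\col}{\mathsf{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\dl}{dl}

\title{Solvability is necessary for moving quantum double anyons\\ in constant adaptive depth}
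\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which anyons can be created and moved by local circuits with measurements and unrestricted classical feedforward. For Kitaev's quantum double model, constant depth is known to suffice when the gauge group $G$ is solvable. We prove the converse for circuits confined to a strip of bounded width. A ribbon multiplet can be implemented in constant depth if and only if $G$ acts on it through a solvable quotient, and the number of measurement rounds needed to gauge $G$ is exactly its derived length. The lower bounds follow from a theorem on anyon chains over an arbitrary unitary fusion category, which also excludes every anyon whose squared quantum dimension is not an integer, such as the Fibonacci anyon. They hold for any fixed number of rounds and tolerate a constant error.
\end{abstract}

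\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The anyons of Kitaev's quantum double model~\cite{Kit} for a finite group $G$ are described by the representation category of the quantum double $\caD(G)$. Bols, Hamdan, Naaijkens and Vadnerkar~\cite{BHNV} derived this category from the infinite volume ground state, assuming Haag duality, and Bols and Kj\ae r~\cite{BK} did the same for Levin--Wen models. In~\cite{BHNV} the anyons are produced by unitary multiplets of ribbon operators, one for each representation of $\caD(G)$. The category is an invariant of the gapped phase~\cite{Oga}, so it is natural to ask what it says about the operations one can perform in that phase. The most basic operation is the one the multiplets describe: creating a pair of anyons and separating them.

With unitary gates alone, separating non-abelian anyons takes a depth linear in their distance~\cite{Shi,BKKK}. Measurements change this. In an \emph{adaptive} circuit the gates may depend on all earlier measurement outcomes, however far away these were obtained. Bravyi, Kim, Kliesch and Koenig~\cite{BKKK} showed that ribbon operators then have constant depth if $G$ is solvable. Tantivasadakarn, Thorngren, Vishwanath and Verresen~\cite{TTVV,TVV} showed the same for the map that gauges a solvable symmetry, using as many rounds of measurements as the derived length of $G$. These constructions have been extended to solvable anyon theories~\cite{RTW}, to certain dualities~\cite{LDWV} and to symmetric matrix product states~\cite{GSKK}.

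All of these protocols proceed by abelian steps, and it has been conjectured that the restriction is unavoidable: non-solvable groups and Fibonacci anyons should be out of reach of any fixed number of rounds~\cite{TVV}. The difficulty is that the usual tools for depth lower bounds do not survive feedforward. There is no light cone, the intermediate states can have long range correlations, and one outcome can change every later gate. We are not aware of an earlier lower bound of this kind that allows an arbitrary constant number of rounds.

In this paper we prove the conjecture for the operations on anyons.

\begin{informal}
Consider adaptive circuits of constant depth on a strip of constant width. They can implement a long ribbon multiplet of the quantum double model if and only if $G$ acts on the multiplet through a solvable quotient. They can gauge $G$ with $T$ rounds of measurements if and only if $G$ is solvable of derived length at most $T$. In an anyon chain over any unitary fusion category, they cannot separate a pair of anyons whose squared quantum dimension is not an integer.
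\end{informal}

We do \emph{not} settle the version of the conjecture that concerns preparing the ground state on a large square from a product state. Our proof uses the bounded width in an essential way. For ribbon operators some restriction on the width is to be expected, since the same statement for strips of polynomial width would separate the complexity classes $\mathsf{TC}^0$ and $\mathsf{NC}^1$ (Remark~\ref{rem:width}).

The main idea is as follows. An exact protocol has to succeed for all outcomes, so we may choose the outcomes adversarially. We choose them so that on some long interval the state keeps an irreducible matrix product component. Such a component is labelled by an algebra in the fusion category, which records both the symmetry breaking along the interval and the charge carried through it. The key step shows that the outcomes of a round can be chosen so that this algebra changes only by an extension built from \emph{invertible} bimodules. Derived length and rationality of dimensions then give obstructions.

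Several ingredients have precedents. Matrix product states with categorical symmetry are labelled by module categories in~\cite{GLM}. Our products of minimal rank are an algebraic version of the dark subspaces of~\cite{MK}. Ramsey's theorem is used against bounded width classical computation in~\cite{BS}, and the compactness argument that handles errors is adapted from~\cite{CLMOW}.

Section~\ref{sec:setup} defines the protocols and states the results. Section~\ref{sec:bond} introduces the matrix product components, and Section~\ref{sec:round} determines the effect of one round of measurements on them. The theorem on anyon chains is proved in Section~\ref{sec:proof} and applied to the quantum double model in Section~\ref{sec:double}.

\section{Setup and main result}\label{sec:setup}

\subsection{Anyon chains and adaptive circuits}

Fix a unitary fusion category $\caC$, which we take to be strict. We write $d(X)$ for the Frobenius--Perron dimension of an object. Its \emph{length} is its number of simple summands, counted with multiplicity. An object is \emph{neutral} if it is a multiple of the unit $\one$. Ordinary qudits are neutral objects.

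An \emph{anyon chain} consists of objects $X_1,\dots,X_L$, one for each site. It is convenient to write states as covectors,
\[
\Psi\in\Hom(X_1\otimes\cdots\otimes X_L,\one).
\]
A \emph{gate} is an isometry $U:X_x\otimes X_{x+1}\to X_x'\otimes X_{x+1}'$, acting by $\Psi\mapsto\Psi\circ U^*$. Gates can thus create anyon pairs and ancillas. A \emph{circuit of depth $\Delta$} has $\Delta$ layers of gates on disjoint pairs of sites.

A \emph{measurement} consists of finitely many morphisms $K_w:X_x\to X_x^w$ at each site, with $\sum_wK_w^*K_w=\mathrm{id}$. A list of outcomes is called a \emph{word}. Each word $w$ on the whole chain gives a \emph{branch} $\Psi_w=\Psi\circ\bigotimes_xK_{w_x}^*$, which occurs with probability $\|\Psi_w\|^2$.

\begin{definition}
A \emph{$(T,\Delta,q)$-protocol} consists of $T$ rounds, each a circuit of depth at most $\Delta$ followed by a measurement, and one final circuit of depth at most $\Delta$. All site objects have length at most $q$. Every gate and measurement may depend arbitrarily on all outcomes of earlier rounds.
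\end{definition}

We consider two tasks.
\begin{itemize}
\item \emph{Pair creation} for a simple object $a$ starts from the vacuum, where $X_x=\one$ for all $x$. It succeeds if a final measurement of the charges of all sites finds $a$ at site $L$ and $\one$ at the sites $2,\dots,L-1$.
\item \emph{Symmetry restoration} has $\caC=\Rep G$. It starts from the normalized state $\sum_{h\in G}\langle h,\dots,h|$, where each site carries the regular representation $\Fun(G)$. It succeeds if all sites are found to have charge $\one$.
\end{itemize}
In both tasks the protocol may leave behind any entangled state of neutral qudits.

\subsection{The quantum double model}

We use the square lattice, with a copy of $\mathbb{C}[G]$ on every edge. For a $G$-valued function $r$ on the vertices put $(\delta r)_{uv}=r_u^{-1}r_v$. On any rectangle, the frustration free ground state is the restriction of the state $\sum_r\ket{\delta r}$ of a larger rectangle. We omit normalizations throughout.

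The \emph{gauging map} of a rectangle is the isometry
\[
\Gamma:\ \sum_{h\in G}\ket{hr}\longmapsto\ket{\delta r}
\]
from the $G$-invariant states of the vertices to states of the edges.

Let $D$ be a finite dimensional unitary representation of $\caD(G)$. It consists of a representation $U$ of $G$ and projections $P_h$, summing to the identity, with $U(g)P_hU(g)^*=P_{ghg^{-1}}$. Consider a horizontal ribbon $\rho$ whose direct path has edge variables $g_1,\dots,g_L$. The multiplet $\bF^D_\rho$ of~\cite{BHNV} is a unitary on the ribbon and a register carrying $D$. It is the ordered product along $\rho$ of the operators
\begin{equation}\label{eq:factors}
U(g_i)\qquad\text{and}\qquad\sum_hL_e^h\otimes P_h
\end{equation}
for the direct edges and the crossed edges $e$ respectively. Here $L_e^h$ is a group shift on $e$. We place the register at the left end of the ribbon.

A \emph{lattice protocol} on a $b\times L$ rectangle is defined like a $(T,\Delta,q)$-protocol, with ordinary qudits of dimension at most $q$ (including ancillas) on vertices and edges, gates between neighbours, and on-site measurements. It implements an isometry with \emph{error} $\varepsilon$ if, for every input, possibly entangled with a reference system, the output has fidelity at least $1-\varepsilon$ with the ideal one. Here ancillas are discarded and outcomes are averaged over.

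\subsection{Main result}

Write $\dl(G)$ for the derived length of $G$, with $\dl(G)=\infty$ if $G$ is not solvable.

\begin{theorem}\label{thm:chain}
Fix $T,\Delta,q$ and consider one of the following tasks.
\begin{enumerate}[label=(\roman*)]
\item Pair creation for $a$, where $d(a)^2\notin\mathbb{Z}$.
\item Pair creation for $a$, where $\Phi(a)$ is not neutral for some tensor functor $\Phi:\caC\to\caE$ to a fusion category without non-trivial invertible objects.
\item Symmetry restoration, where $T<\dl(G)$.
\end{enumerate}
Then there are $L_0$ and $\varepsilon>0$ such that for all $L\ge L_0$, every $(T,\Delta,q)$-protocol fails with probability at least $\varepsilon$.
\end{theorem}

Case (i) covers the Fibonacci anyon and the spin $\frac12$ anyon of $SU(2)_k$ for $k\notin\{1,2,4\}$. For case (ii), let $G^\infty$ be the last term of the derived series of $G$. This group is perfect, so $\Rep G^\infty$ has no non-trivial invertible objects. Restricting to $G^\infty$ shows that (ii) covers every simple object of $\Rep G$ or $\Rep\caD(G)$ on which the image of $G$ is not solvable.

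\begin{theorem}\label{thm:double}
Let $G$ be a finite group. In each lower bound below, $b,T,\Delta,q$ are arbitrary but fixed, and the claim is that the error is bounded below by a positive constant for all large $L$.
\begin{enumerate}[label=(\alph*)]
\item If $G$ is solvable, the gauging map of any rectangle has an exact lattice protocol with $\dl(G)$ rounds, where $\Delta$ and $q$ depend only on $G$. If $T<\dl(G)$, the lower bound holds for the gauging map of the $b\times L$ rectangle.
\item If $U(G)$ is solvable, $\bF_\rho^D$ has an exact lattice protocol along $\rho$ with $T,\Delta,q$ independent of $L$. Otherwise the lower bound holds for $\bF^D_\rho$, for protocols on a $b\times L$ rectangle containing $\rho$.
\item Let $\pi$ be an irreducible representation of $G$ with non-solvable image, and let $\Omega$ be the ground state of the plane. The lower bound holds for protocols on a $b\times L$ rectangle that only have to map $\Omega$ to the charge pair state $\sum_{i,j}\pi(g_1\cdots g_L)_{ij}\Omega\otimes\ket{i}\ket{j}$. Here the path crosses the rectangle horizontally, and the registers $i,j$ sit at its two ends.
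\end{enumerate}
\end{theorem}

The protocols in (a) and (b) are essentially those of~\cite{TVV,BKKK}, and we include them to show that the bounds match. The new content is the lower bounds.

\section{Bond systems}\label{sec:bond}

\subsection{Algebras and internal homs}

We refer to~\cite{Ost,EGNO} for algebras in a fusion category. An algebra $A$ is \emph{connected} if $\Hom(\one,A)=\mathbb{C}$. It is separable if and only if its category of left (equivalently, right) modules is semisimple, and then its bimodules are semisimple too~\cite[Prop.~2.7]{DMNO}.

Let $A$ be connected and separable. For right $A$-modules $B,B'$, the internal hom $[B,B']=B'\otimes_AB^*$ satisfies
\[
\Hom(Y,[B,B'])=\Hom_A(Y\otimes B,B').
\]
For subobjects $M,M'$ of internal homs, $MM'$ denotes the image of $M\otimes M'$ under composition. For $M\subset[B,B']$ and a subobject $K\subset B$ we define $MK\subset B'$ in the same way. The largest $K$ with $MK=0$ is a submodule, denoted $\ker M$.

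An \emph{element} of $M$ is a morphism $\one\to M$. It is in particular a module map $B\to B'$. Since $\caC$ is semisimple, every element of a sum of subobjects is a sum of elements of the summands. Likewise, for module maps $f,g$, every element of $fMg$ has the form $ftg$ with $t$ an element of $M$.

We use the following facts.
\begin{enumerate}[label=(F\arabic*)]
\item If $B\ne0$, then $[B,B]$ is a separable algebra, $B$ is an invertible $[B,B]$--$A$ bimodule, and $B$ is simple as a left $[B,B]$-module. Hence $[B,B']K=B'$ for every non-zero subobject $K\subset B$.
\item For $M\subset[B,B']$ we have $M[B'',B]=[B'',MB]$ and $[B',B'']M=[B/\ker M,B'']$.
\item $d(M\otimes_AM')=d(M)d(M')/d(A)$ for a right module $M$ and a left module $M'$.
\item The number of isomorphism classes of $A$-modules whose underlying object has length at most $\chi$ is bounded in terms of $\caC$ and $\chi$.
\end{enumerate}
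Facts (F1) and (F3) are standard. Simplicity in (F1) holds because $A$ is a simple module over itself. Fact (F2) holds because the module maps $M\otimes B\to MB$ and $B/\ker M\to M^*\otimes B'$ split. For (F4), fix one simple module $B$ of length at most $\chi$. Every simple module is a summand of $Y\otimes B$ for a simple object $Y$, which bounds their number.

\subsection{Regular bond systems}

Fix $n$ consecutive intervals of sites, called \emph{blocks}, and let $Y_j$ be the tensor product of the site objects in the $j$-th block. Their end points are the \emph{cuts} $0,\dots,n$.

A \emph{bond system} on these blocks consists of objects $V_0,\dots,V_n$ and morphisms $Y_j\otimes V_j\to V_{j-1}$. Subsystems, quotients and direct sums are defined cut by cut. We can restrict a bond system to consecutive blocks, and we can merge adjacent blocks.

A state $\Psi$ has a canonical bond system $V(\Psi)$, its minimal matrix product form. At a given cut, $V(\Psi)$ is the tensor product of all sites to the right, modulo the largest subobject on which $\Psi$ vanishes. A gate across the cut multiplies its length by a bounded factor, and no other operation increases it. So in both tasks, during a $(T,\Delta,q)$-protocol, all these objects have length at most some $\chi$ that does not depend on $L$.

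\begin{definition}
Let $A$ be a connected separable algebra. A bond system $S$ is \emph{regular of type $A$} if the $S_j$ are non-zero right $A$-modules, its morphisms are $A$-linear, and the induced maps $Y_j\to[S_j,S_{j-1}]$ are surjective. A state $\Psi$ \emph{contains} $S$ if $S$ is a subquotient of $V(\Psi)$ on the blocks of $S$.
\end{definition}

For ordinary qudits and $A=\one$ this is the notion of an injective matrix product state. By (F2), merging blocks preserves regularity. By (F1), a subsystem of a regular system that is non-zero at some cut is everything at all earlier cuts.

\begin{lemma}\label{lem:sum}
Let $S$ be regular with $n$ blocks, and a subquotient of a direct sum of $k$ bond systems. Then on at least $n/k-2$ consecutive blocks, $S$ is a subquotient of one summand.
\end{lemma}

\begin{proof}
The partial sums induce subsystems $0=S^0\subset\dots\subset S^k=S$. Let $t_i$ be the last cut at which $S^i$ is non-zero, with $t_i=-1$ if there is none. Choose $i$ with $t_i-t_{i-1}\ge n/k$. At the cuts strictly between $t_{i-1}$ and $t_i$ we have $S^{i-1}=0$ and $S^i=S$. There $S$ is a subquotient of the $i$-th summand.
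\end{proof}

\subsection{Circuits and distant outcomes}

\begin{lemma}\label{lem:circuit}
Suppose $\Psi$ contains a regular system of type $A$ with $n$ blocks. After a circuit of depth $\Delta$, the state contains a regular system of type $A$ with at least $n/(2\Delta+1)-3$ blocks.
\end{lemma}

\begin{proof}
Call the system $S$. Choose new cuts $2\Delta+1$ blocks apart, and around each of them a window of $\Delta$ blocks on either side. One old block remains between consecutive windows.

We first apply the gates that cross a new cut, together with all gates in their past. These act inside the windows. The remaining gates cross no new cut, so they do not affect the claim. If each window is regarded as one block, the new state still contains $S$, with the window morphisms transported by the gates.

Consider a window with halves $Y_l,Y_r$ meeting at the new cut $y$, and with morphism $Y_l\otimes Y_r\otimes B\to B'$. Let $S_y$ be the image of the corresponding module map $Y_r\otimes B\to Y_l^*\otimes B'$. This extends $S$ to the cut $y$, and the extension is still a subquotient. Indeed, if $S=V^1/V^2$ at the ends of the window, let $V_y^1$ be the image of $Y_r\otimes V^1$, and let $V^2_y$ be its largest subobject that $Y_l$ maps into $V^2$. Then $S_y=V_y^1/V_y^2$.

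By construction, the image $M_r\subset[B,S_y]$ of $Y_r$ satisfies $M_rB=S_y$, and the image $M_l\subset[S_y,B']$ of $Y_l$ has zero kernel. The image of the block between consecutive new cuts $y<y'$ is the product of $M_r$ for $y$, a full internal hom, and $M_l$ for $y'$. By (F2) it equals $[S_{y'},S_y]$.
\end{proof}

Given a measurement and a word $w$ on the blocks of a bond system $V$, let $V^w$ be the system obtained by precomposing its morphisms with the maps $K^*_{w_x}$. We will choose outcomes on one interval only. The next lemma supplies the remaining ones.

\begin{lemma}\label{lem:outside}
Suppose the objects of $V(\Psi)$ have length at most $\chi$. Let $w$ be a word on an interval $I$, and let $S$ be a regular subquotient of $V(\Psi)^w$ on $I$ with $n$ blocks. Then some branch of $\Psi$ contains the restriction of $S$ to at least $n/\chi^2-2$ consecutive blocks.
\end{lemma}

\begin{proof}
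Put $V=V(\Psi)^w$. A word $v$ on the sites to the right of $I$ gives the subsystem $C(v)\subset V$ generated by the measured objects on those sites. A word $u$ to the left of $I$ gives the subsystem $K(u)\subset V$ on which all the measured objects to the left act as zero. On $I$ we have
\[
V(\Psi_{uwv})=C(v)/\big(C(v)\cap K(u)\big).
\]
Since the measurement is complete, $\sum_vC(v)=V$ at the last cut and $\bigcap_uK(u)=0$ at the first cut. At most $\chi$ words $v$ and $\chi$ words $u$ suffice for this. Let $C$ and $K$ be the sum and the intersection over those words.

The subsystem of $S$ induced by $C$ is everything at the last cut, hence at all cuts. So $S$ is a subquotient of $C$. The subsystem of $S$ then induced by $C\cap K$ is zero at the first cut, hence at all cuts. So $S$ is a subquotient of $C/(C\cap K)$. This is a quotient of $\bigoplus_vC(v)/(C(v)\cap K)$, which embeds in $\bigoplus_{u,v}V(\Psi_{uwv})$. Now apply Lemma~\ref{lem:sum}.
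\end{proof}

\section{One round of measurements}\label{sec:round}

\begin{definition}\label{def:successor}
Let $A,A'$ be connected separable algebras. We call $A'$ a \emph{successor} of $A$ if there are
\begin{itemize}
\item a non-zero right $A$-module $W$,
\item a connected separable subalgebra $Z$ of $E=[W,W]$, such that $E$ is a direct sum of invertible $Z$--$Z$ bimodules, and
\item a simple left $Z$-submodule $W_0\subset W$ that is an invertible $Z$--$A'$ bimodule.
\end{itemize}
\end{definition}

In the teleportation of an ordinary qudit, $W$ is the qudit, $Z=\one$, and the invertible bimodules are spanned by the Pauli byproducts. The following proposition says that every measurement has outcomes for which it behaves in a similar way.

\begin{proposition}\label{prop:round}
For all $n,\chi$ there is $n'$, depending only on $\caC,n,\chi$, with the following property. Let $S$ be regular of type $A$ with at least $n'$ blocks, and with objects of length at most $\chi$. For any measurement there is a word $w$ such that $S^w$ has a regular subquotient with $n$ blocks whose type is a successor of $A$. Here blocks may be merged, and blocks at the ends may be dropped.
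\end{proposition}

\begin{proof}
We apply the pigeonhole principle and Ramsey's theorem for pairs a fixed number of times. The number of colours is always bounded in terms of $\caC$ and $\chi$. So if $n'$ is large enough, as many blocks as we need remain at each stage.

By (F4) we may merge blocks so that every $S_j$ is the same module $B$. For a word $w$ on an interval of blocks, let $\caA^w\subset[B,B]$ be the image of its measured objects. Regularity and completeness of the measurement give
\begin{equation}\label{eq:complete}
\caA^{ww'}=\caA^w\caA^{w'},\qquad\sum_w\caA^w=[B,B],
\end{equation}
where the sum runs over the words on any fixed non-empty interval.

\medskip\noindent\emph{Step 1: tests of minimal rank.}
A \emph{test} on an interval is a non-zero element of $\caA^w$ for some word $w$ on it. Tests exist by~\eqref{eq:complete}. The \emph{rank} of a test is the number of simple summands of its image, as an $A$-module. Colour each pair of cuts by the minimal rank of a test on the interval between them. By Ramsey's theorem we may merge blocks so that this minimum is the same number $r$ for all intervals.

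On every second block choose a test of rank $r$. Using (F4), keep only tests whose images are isomorphic to one module $W$. Number them $e_0,e_1,\dots$ from left to right, and let $w_p$ be the word of $e_p$. Factor $e_p=\iota_p\pi_p$, with $\pi_p:B\to W$ surjective and $\iota_p:W\to B$ injective.

Put $E=[W,W]$. For $p<q$ and a word $w$ on the interval strictly between the blocks of $e_p$ and $e_q$, define
\[
M^w_{pq}=\pi_p\,\caA^w\,\iota_q\subset E .
\]
Since $e_q$ is an element of $\caA^{w_q}$, equation~\eqref{eq:complete} gives
\begin{equation}\label{eq:M}
\sum_wM^w_{pq}=E,\qquad M^w_{pq}M^{w'}_{qs}\subset M_{ps}^{ww_qw'} .
\end{equation}

A non-zero element $\pi_pt\iota_q$ of $M^w_{pq}$ yields the test $e_pte_q$, which has rank at least $r$. So every non-zero element of $M^w_{pq}$ is an automorphism of $W$. Given two such elements $u,u'$, some $u-\lambda u'$ is not invertible and must vanish. Thus the elements of $M^w_{pq}$ form a space of dimension at most one. Call $w$ \emph{connecting} if this dimension is one. Connecting words exist by~\eqref{eq:M}.

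\medskip\noindent\emph{Step 2: the algebra $Z$.}
Colour $p<q$ by the maximal length of $M^w_{pq}$ over connecting words $w$. Keep a set of tests on which this is a constant $m$, and renumber them. From now on,
\begin{equation}\label{eq:max}
M^w_{pq}\text{ has length at most }m\text{ whenever it has a non-zero element.}
\end{equation}

On the gap between $e_{j-1}$ and $e_j$ fix a connecting word $v_j$ for which $M_j=M^{v_j}_{j-1,j}$ has length $m$. We are free to replace $(\pi_j,\iota_j)$ by $(g\pi_j,\iota_jg^{-1})$ for an automorphism $g$ of $W$. Doing so from left to right, we arrange that each $M_j$ contains the identity.

Then $M_jM_{j+1}$ contains both $M_j$ and $M_{j+1}$, and it has length at most $m$ by~\eqref{eq:M} and~\eqref{eq:max}. Hence all $M_j$ are equal to one subobject $Z$, with $ZZ=Z$. This is a subalgebra of $E$, and it is connected by Step 1. The same argument shows that
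\begin{equation}\label{eq:Z}
M^w_{pq}=Z\quad\text{for all }p<q,\text{ if $w$ is made of the words $v_j$ and $w_j$.}
\end{equation}

\medskip\noindent\emph{Step 3: all outcomes give invertible bimodules.}
Fix a gap $j$ with at least three gaps on either side. For a word $w$ on it put $J^w=ZM^w_{j-1,j}Z$, where we view the two factors $Z$ as $M_{j-1}$ and $M_{j+1}$. These are $Z$--$Z$ sub-bimodules of $E$, and their sum is $E$.

Suppose $J=J^w$ is non-zero. By (F2), $JE=[W,JW]$, which has a non-zero element, namely a projection of $W$ onto $JW$. Write $E=\sum_{w'}M^{w'}_{j+1,j+2}$. Then for some $w'$ the bimodule
\[
J\,M^{w'}_{j+1,j+2}\,Z,\qquad\text{with }Z=M_{j+3},
\]
has a non-zero element $u$. By~\eqref{eq:M} this bimodule lies in some $M^{w''}_{j-2,j+3}$. So $u$ is invertible and the bimodule has length at most $m$. It contains $Zu$ and $uZ$, which have length $m$, so it equals both.

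Therefore $J'=ZM^{w'}_{j+1,j+2}Zu^{-1}$ is a sub-bimodule with $JJ'=Z$. The same argument on the left gives a sub-bimodule $J''$ with $J''J=Z$, and $J''=J''JJ'=J'$. Thus
\begin{equation}\label{eq:inverse}
JJ'=Z=J'J .
\end{equation}

This makes $J$ an invertible bimodule. Indeed, let $K$ be the kernel of the multiplication $J\otimes_ZJ'\to Z$. By associativity, multiplying the first two factors of $J\otimes_ZJ'\otimes_ZJ\otimes_ZJ'$ gives the same map as multiplying the last two. On $K\otimes_ZJ\otimes_ZJ'$ the first map vanishes, while the second has image $K$. So $K=0$, and likewise with $J$ and $J'$ exchanged.

Next we show that $Z$ is separable. Let $Q$ be a simple left $E$-module and $Q_0$ a simple $Z$-submodule of it. By~\eqref{eq:inverse}, each non-zero $J^wQ_0$ is a simple $Z$-submodule, and $\sum_wJ^wQ_0=EQ_0=Q$. Since $E$ is separable, it follows that every left $E$-module is semisimple over $Z$. Every free $Z$-module $Z\otimes Y$ embeds in $E\otimes Y$, and every $Z$-module is a quotient of a free one. So all left $Z$-modules are semisimple.

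Invertible bimodules over a connected separable algebra are simple. Hence $E=\sum_wJ^w$ is a direct sum of invertible bimodules. Choose a simple left $Z$-submodule $W_0\subset W$ and let $A'$ be its internal endomorphism algebra. It is connected and separable, and $W_0$ is an invertible $Z$--$A'$ bimodule. So $A'$ is a successor of $A$.

\medskip\noindent\emph{Step 4: the new regular system.}
Fix the outcomes $v_j$ and $w_j$ on all gaps and test blocks, and write $\caA(\cdot,\cdot)$ for the resulting subobjects $\caA^w$. Let $y_p$ and $y_p^+$ be the left and right ends of the block of $e_p$. For $p<q$ define the \emph{rows} and \emph{columns}
\[
\row_{pq}=\pi_p\,\caA(y_p^+,y_q)\subset[B,W],\qquad
\col_{pq}=\caA(y_p,y_q)\,\iota_q\subset[W,B].
\]
By~\eqref{eq:Z} we have $Z\row_{pq}\subset\row_{p'q}$ for $p'<p$, and $\col_{pq}Z\subset\col_{pq'}$ for $q<q'$.

Colour $p<q$ by the lengths of $\row_{pq}$ and $\col_{pq}$, and keep a monochromatic set of tests. For the tests we keep, apart from the first two and the last two, the inclusions are then equalities. So $\row_q=\row_{pq}$ is a left $Z$-module independent of $p$, and $\col_p=\col_{pq}$ is a right $Z$-module independent of $q$. Moreover
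\begin{equation}\label{eq:rowcol}
\row_q\col_q=Z,\qquad\caA(y_p,y_q)\,\col_q=\col_p,\qquad\row_p\,\caA(y_p,y_q)=\row_q .
\end{equation}

Let $P_q$ be the quotient of $\col_q$ by its largest subobject annihilated by $\row_q$. This is a non-zero right $Z$-module. As $Z$ is separable, the pairing in~\eqref{eq:rowcol} maps $\row_q$ onto the dual module $P_q^*$. By~\eqref{eq:rowcol}, $\caA(y_p,y_q)$ acts by $Z$-linear maps from $P_q$ to $P_p$.

If there is a kept test $e_s$ with $p<s<q$, then $\caA(y_p,y_q)$ contains $\col_{ps}\row_{sq}=\col_p\row_q$. Its image in the internal hom of $Z$-modules is therefore all of $P_p\otimes_ZP_q^*$. Using every second cut $y_q$, we obtain a regular system of type $Z$ with objects $P_q$. The equivalence $-\otimes_ZW_0$ turns it into a regular system of type $A'$ with objects $P_q\otimes_ZW_0$.

It remains to see that this is a subquotient of $S^w$. By~\eqref{eq:rowcol}, the objects $\col_qW_0\subset B$ form a subsystem, and so do the objects $\ker\row_q$. The evaluation $P_q^*\otimes P_q\otimes_ZW_0\to W_0$ annihilates no non-zero subobject of $P_q\otimes_ZW_0$. Hence
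\[
\col_qW_0\big/\big(\col_qW_0\cap\ker\row_q\big)\;\cong\;P_q\otimes_ZW_0 ,
\]
and these isomorphisms intertwine the actions of the blocks.
\end{proof}

\section{Proof of Theorem~\ref{thm:chain}}\label{sec:proof}

\subsection{Invariants of successors}

For $\Phi$ as in case (ii), call $A$ \emph{charged} if there are a neutral separable algebra $N$ in $\caE$ and an invertible $N$--$\Phi(A)$ bimodule that is not neutral.

For $\caC=\Rep G$, a connected separable algebra is a semisimple algebra on which $G$ acts, permuting the minimal central idempotents transitively. Let $H(A)$ be the stabilizer of one of them. Its conjugacy class is defined in the same way for algebras Morita equivalent to $A$, and it is a Morita invariant.

\begin{lemma}\label{lem:invariants}
Let $A'$ be a successor of $A$.
\begin{enumerate}[label=(\roman*)]
\item The ratio $d(A')/d(A)$ is rational.
\item If $A'$ is charged, then so is $A$.
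\item If $\caC=\Rep G$, the commutator subgroup of $H(A')$ is conjugate to a subgroup of $H(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the notation of Definition~\ref{def:successor}.

(i) By (F3), an invertible $Z$--$Z$ bimodule $J$ has dimension $d(Z)$. So $d(E)=k\,d(Z)$ for an integer $k$. By (F1) we have $W=EW_0$, so $W$ is a direct sum of simple modules of the form $J\otimes_ZW_0$. Hence $d(W)=l\,d(W_0)$ for an integer $l$. Finally, (F3) gives $d(W)^2=d(E)d(A)$ and $d(W_0)^2=d(Z)d(A')$. Thus $d(A')=(k/l^2)\,d(A)$.

(ii) We work in $\caE$ and suppress $\Phi$. Let $V$ be a non-neutral invertible $N$--$A'$ bimodule, with $N$ neutral. Then $Q=V\otimes_{A'}W_0^*$ is an invertible $N$--$Z$ bimodule. So $V'=Q\otimes_ZW$ is an invertible $N'$--$A$ bimodule, where
\[
N'=Q\otimes_ZE\otimes_ZQ^* .
\]
As an $N$--$N$ bimodule, $N'$ is a direct sum of invertible bimodules. The algebra $N$ is an ordinary multi-matrix algebra, so the underlying object of an invertible $N$--$N$ bimodule is a direct sum of invertible objects. By the assumption on $\caE$, the algebra $N'$ is therefore neutral. On the other hand, $V'$ contains $Q\otimes_ZW_0\cong V$, so it is not neutral.

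(iii) We have $H(A')=H(Z)$ and $H(A)=H(E)$ up to conjugacy. Let $z$ be a minimal central idempotent of $Z$, with stabilizer $H$. For each invertible summand $J$ of $E$, the corner $zJz$ is either zero or an invertible bimodule over the matrix algebra $zZ$. In the second case its elements commuting with $zZ$ form an $H$-invariant line.

The commutant of $zZ$ in $zEz$ is the direct sum of these lines, so $[H,H]$ acts trivially on it. If $c$ is a minimal central idempotent of $E$ with $cz\ne0$, then $cz$ lies in this commutant. Hence $[H,H]$ fixes $cz$, and therefore $c$.
\end{proof}

\subsection{Exact protocols}

We first show that for large $L$ no $(T,\Delta,q)$-protocol succeeds with probability one.

Take the sites $2,\dots,L-1$ as blocks. The vacuum contains a regular system of type $A_0=\one$. The initial state for symmetry restoration contains one of type $A_0=\Fun(G)$, with $S_j=\Fun(G)$ and morphisms given by multiplication.

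In each round, apply Lemma~\ref{lem:circuit}, Proposition~\ref{prop:round} and Lemma~\ref{lem:outside}. This selects one branch, and with it the gates and measurements of the next round. The number of blocks required does not depend on these gates and measurements. Apply Lemma~\ref{lem:circuit} once more for the final circuit.

If $L$ is large enough, we obtain algebras $A_0,\dots,A_T$, each a successor of the previous one, and a final branch $\Psi$ containing a regular system $S$ of type $A_T$ with at least one block. In particular $\Psi\neq0$.

Suppose the protocol succeeds on this branch. Then $\Psi$ vanishes on the non-neutral components of the interior sites. So $[S_1,S_0]$ is neutral, and so is its dual $[S_0,S_1]$. Hence the algebra
\[
N=[S_0,S_0]=[S_1,S_0][S_0,S_1]
\]
is neutral. For pair creation, $V(\Psi)$ is a multiple of $a$ at every interior cut, so the underlying object of $S_0$ is a non-zero multiple of $a$.

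In case (i), $d(A_T)=d(S_0)^2/d(N)$ is a rational multiple of $d(a)^2$, and it is rational by Lemma~\ref{lem:invariants}(i). As $d(a)^2$ is an algebraic integer, it is an integer, a contradiction.

In case (ii), the bimodule $\Phi(S_0)$ shows that $A_T$ is charged. By Lemma~\ref{lem:invariants}(ii), so is $A_0=\one$. This gives a non-neutral object $V$ of $\caE$ with $V\otimes V^*$ neutral. Every simple summand of $V$ is then invertible, a contradiction.

In case (iii), $G$ acts trivially on $N$, so $H(A_T)=G$. By Lemma~\ref{lem:invariants}(iii), the $T$-th derived subgroup of $G$ lies in $H(A_0)=\{1\}$. This contradicts $T<\dl(G)$.

\subsection{Protocols with errors}

Group the $L$ sites into $k$ consecutive intervals and regard each as one site. A circuit of depth $\Delta$ becomes one of depth at most $3\Delta$. Success on the original chain implies success on the grouped one.

The grouped sites are large, but only a bounded part of each is used. Initially each is supported on a copy of $\one$ or $\Fun(G)$. Internal gates and measurements map a supporting subobject to one of no greater length. Now consider a gate that involves the last site $X$ of a group $Y\otimes X$. A subobject $K\subset Y\otimes X$ lies in $Y_0\otimes X$, where $Y_0$ is the image of $K\otimes X^*\to Y$. So the gate enlarges the support by a bounded factor, and likewise for the first site of a group.

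Restricting to these subobjects gives a $(T,3\Delta,q')$-protocol for the same task on $k$ sites, with $q'$ independent of $k$ and $L$. Fix $k$ so large that no such protocol is exact, and put $L_0=k$.

We can also bound the number of outcomes. Replacing the morphisms $K_w$ of one measurement at one site by $\lambda_w^{1/2}K_w$ gives another protocol whenever $\lambda_w\ge0$ and $\sum_w\lambda_wK_w^*K_w=\mathrm{id}$. Its success probability is linear in $\lambda$, so it is maximal at a vertex of this polytope. A vertex has at most $\dim\Hom(X_x,X_x)$ non-zero coordinates. We make this replacement site by site and round by round.

The resulting protocols on $k$ sites have boundedly many outcomes and site objects of bounded length. Up to isomorphism they form a compact set, on which the success probability is continuous and never equal to one. Its maximum $1-\varepsilon$ bounds the success probability for every $L\ge L_0$. This proves Theorem~\ref{thm:chain}.\qed

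\section{Proof of Theorem~\ref{thm:double}}\label{sec:double}

\subsection{Lower bounds}

We turn a lattice protocol into a protocol on an anyon chain over $\Rep G$, whose sites are the columns of the rectangle. All lattice qudits and ancillas are declared \emph{neutral}. Every lattice operation is then a morphism in $\Rep G$, and the parameters change by amounts depending only on $b$ and $G$.

The group acts only on additional reference registers $\Fun(G)$, by left multiplication. We mark these with a subscript $R$. Since $\delta r$ is invariant, computing or uncomputing it from reference registers is an allowed circuit. In each case below, the error of the lattice protocol is at least the failure probability of the chain protocol.

\medskip\noindent\emph{Part (a).}
Start from $\sum_h\ket{h,\dots,h}_R$ and apply at each site the equivariant isometry
\[
\ket{h}_R\longmapsto\sum_{r\in G}\ket{hr}_R\ket{r,\dots,r},
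\]
where the second factor consists of the vertices of the column. The vertex state is invariant under global left multiplication, so it is a valid input for $\Gamma$.

The ideal output is $\sum_r\ket{r}_R\ket{\delta r}$, with $r$ constant on columns. Uncomputing $\delta r$ leaves every reference register in its invariant vector. This achieves symmetry restoration without any extra round, so Theorem~\ref{thm:chain}(iii) applies.

\medskip\noindent\emph{Part (b).}
If $U(G)$ is not solvable, then $U$ has an irreducible summand $\pi$ that is non-trivial on $G^\infty$. From the vacuum, prepare $\sum_r\ket{r}_R\ket{\delta r}$ on the direct path. Put the crossed edges in the uniform superposition, so that all $L^h_e$ act trivially. Prepare a maximally entangled state between the subspace $\pi$ of the register and a neutral partner, and teleport the partner to the right end in one extra round.

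By~\eqref{eq:factors}, $\bF^D_\rho$ now acts on the register as $\pi(r_0^{-1}r_L)$. The ideal output is
\begin{equation}\label{eq:output}
\sum_r\ket{r}_R\ket{\delta r}\otimes\big(\pi(r_0)^{-1}\otimes\bar\pi(r_L)^{-1}\big)\sum_i\ket{i}\ket{i}.
\end{equation}
The map $\ket{r_0}_R\ket{v}\mapsto\ket{r_0}_R\,\pi(r_0)\ket{v}$ is an equivariant unitary from $\Fun(G)$ tensored with a neutral register to $\Fun(G)\otimes\pi$. Apply it at the left end, apply its analogue for $\bar\pi$ at the right end, and uncompute $\delta r$.

What remains is the singlet of $\pi\otimes\bar\pi$ between the two ends, with all other registers neutral. This achieves pair creation, so Theorem~\ref{thm:chain}(ii) applies with $\caE=\Rep G^\infty$.

\medskip\noindent\emph{Part (c).}
In $\sum_r\ket{\delta r}$, the edges outside the rectangle retain exactly the values of $r$ on its boundary vertices, up to a global left multiplication. So $\Omega$ agrees, up to an isometry on the outside, with
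\[
\sum_r\ket{r|_{\text{boundary}}}_R\ket{\delta r},
\]
where $r$ now runs over functions on the vertices of the rectangle. The same isometry applies to the target state. The protocol does not act on the outside, so its error is unchanged by this replacement.

To prepare this state from the vacuum, first prepare $\sum_r\ket{r}_R\ket{\delta r}$ with a reference register at every vertex. Each interior value $r_v$ equals the value at the top of its column times a word in the edges of that column. So the interior reference registers can be removed by an equivariant unitary on each column. Run the protocol and then undo this unitary. The ideal result is~\eqref{eq:output}, and we conclude as in (b).

\subsection{Upper bounds}

Let $Q$ be a solvable group. Suppose the vertex registers of a rectangle or path are in the state $\sum_{h\in Q}\ket{hr}$, where $r$ may depend on the edge registers and each $r_u^{-1}r_v$ is a function of the edge $uv$. We claim that the vertex registers can be disentangled in $\dl(Q)$ rounds.

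Let $K$ be the last non-trivial derived subgroup of $Q$. It is abelian and normal. Choose a section $\sigma$ of $Q\to Q/K$, and write the vertex values as $k_v\sigma(\bar r_v)$. Then
\[
k_u^{-1}k_v=\sigma(\bar r_u)\,(r_u^{-1}r_v)\,\sigma(\bar r_v)^{-1}
\]
is a function of $\bar r_u$, $\bar r_v$ and the edge $uv$.

Measure each $k_v$ in the basis of characters of $K$. By global invariance, the product of the outcomes is the trivial character. The phase produced by the measurement is therefore a product of characters of the elements $k_u^{-1}k_v$, over the edges of a spanning tree. Local diagonal gates remove it. We are left with the same situation for $Q/K$, and the claim follows by induction.

For (a), compute $\delta r$ on the edges and apply the claim with $Q=G$.

For (b), put $Q=U(G)$ and add registers $s_0,\dots,s_L\in Q$ along the path, in uniform superposition. Measure $y_i=s_{i-1}U(g_i)s_i^{-1}$ for all $i$. The outcomes are uniform and independent of the edges. After replacing $s_i$ by $y_1\cdots y_is_i$, the new registers are in the uniform superposition over the solutions of $s_{i-1}^{-1}s_i=U(g_i)$. On this state,~\eqref{eq:factors} gives
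\[
\bF^D_\rho=s_0^{-1}\Big(\sum_hP_h\otimes\prod_eL_e^{\,\tilde s_e^{-1}h\tilde s_e}\Big)s_L ,
\]
where $\tilde s_e\in G$ is any lift of the register at the vertex of the path adjacent to $e$. The lift is irrelevant, because $\ker U$ commutes with every $h$ for which $P_h\ne0$.

The middle factor is a product of local gates controlled by $h$. Teleporting the register, distributing copies of $h$ and removing them again each take a constant number of rounds. Finally, remove the $s_i$ by the claim. This proves Theorem~\ref{thm:double}.\qed

\begin{remark}\label{rem:width}
Multiplication of $L$ elements of a finite group lies in $\mathsf{NC}^1$. If $\mathsf{TC}^0=\mathsf{NC}^1$, all partial products can be computed and uncomputed exactly by constant depth quantum circuits with fan-out~\cite{HS,TT}. Such circuits can be run as constant depth adaptive circuits on a planar grid of polynomial area~\cite{BFLN}. The protocol above would then work for every $G$ on a strip of polynomial width. So the lower bound in Theorem~\ref{thm:double}(b) cannot be extended to such strips without separating the two classes.
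\end{remark}

\section{Conclusions}

We showed that solvability is the exact boundary for implementing the ribbon multiplets and the gauging map of the quantum double model by constant depth adaptive circuits on a strip. For the gauging map, every step of the derived series costs one round. The underlying mechanism applies to any fusion category: the outcomes of a round can always be chosen so that it acts, at large scales, only through invertible bimodules.

Three questions remain open. First, our use of Ramsey's theorem shows that the required resources are unbounded, but gives no useful growth rate. Second, for general categories we worked with anyon chains, and we have not written out the reduction for Levin--Wen lattice Hamiltonians that would correspond to Section~\ref{sec:double}. Third, there is the preparation of the ground state on a square. Logarithmic depth suffices there~\cite{LLKH}. The entanglement across a cut is no longer bounded in that geometry, so a lower bound will need a replacement for the stabilization of ranks in Section~\ref{sec:round}.

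\end{document}
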